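# A short proof that entropic convexity characterizes timelike Ricci bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCann proved that a timelike lower Ricci bound on a globally hyperbolic spacetime is equivalent to convexity of the entropy along $q$-geodesics of probability measures. We give a short proof that uses no Kantorovich duality, no Alexandrov theorem, no cut-locus analysis and no differentiability of the Lorentz distance. The regularity we need comes from cutting and reconnecting geodesics, using only the first variation of the action. The argument treats noncompact supports directly, and upgrades McCann's weak convexity for such measures to convexity along every $q$-geodesic.

## 1. The theorem

Let $(M^n,g)$ be a smooth globally hyperbolic spacetime of signature $(+,-,\dots,-)$. Fix $0<q<1$ and $V\in C^2(M)$, and put $m=e^{-V}\mathrm{vol}_g$ and
$$\mathrm{Ric}_N=\mathrm{Ric}+\nabla^2V-\frac{dV\otimes dV}{N-n}.$$
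If $N=n$ we require $V=0$. We read $1/(N-n)$ as $0$ for $N\in\{n,\infty\}$.

Let $\ell(x,y)$ be the Lorentz distance, equal to $-\infty$ unless $y\in J^+(x)$. A coupling is *causal* if $\ell\ge0$ almost everywhere, and *chronological* if $\ell>0$ almost everywhere. For probability measures $\mu,\nu$ put
$$\ell_q(\mu,\nu)=\sup\Big\{\Big(\int\ell^q\,d\pi\Big)^{1/q}:\ \pi\text{ a causal coupling of }\mu,\nu\Big\}.$$
Maximizers are called *optimal*. A *$q$-geodesic* is a curve $(\mu_t)_{t\in[0,1]}$ with $\ell_q(\mu_s,\mu_t)=(t-s)\ell_q(\mu_0,\mu_1)\in(0,\infty)$ for all $s<t$.

The entropy of $\mu=\rho m$ is $E_V(\mu)=\int\log\rho\,d\mu$. As in [1], an integral equals $-\infty$ whenever the negative part of its integrand is not integrable. Also as in [1], a function $e:[0,1]\to[-\infty,\infty]$ is *$(k,N)$-convex* if it is upper semicontinuous, $\{e<\infty\}$ is a possibly empty interval with interior $I$, and one of the following holds:

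- $e=-\infty$ on $I$;
- $e>-\infty$ everywhere, and on $I$ it is semiconvex with $e''-(e')^2/N\ge k$ distributionally.

Call a pair of probability measures $\mu_0,\mu_1\ll m$ **admissible** if:

- **(A1)** some optimal coupling is chronological;
- **(A2)** $\ell(x,y)^q\le\varphi_0(x)+\varphi_1(y)$ for all causal pairs in $\operatorname{spt}\mu_0\times\operatorname{spt}\mu_1$, for some $\varphi_i\in L^1(\mu_i)$.

**Theorem.**

**(a)** *An admissible pair has exactly one optimal coupling $\pi$, and it is induced by a map. The pair is joined by exactly one $q$-geodesic $(\mu_t)$, and $\mu_t\ll m$ for all $t$. Write $e(t)=E_V(\mu_t)$.*

**(b)** *Let $K\in\mathbb R$ and $N\in[n,\infty]$, and suppose $\mathrm{Ric}_N(v,v)\ge Kg(v,v)$ for all timelike $v$. Let $(\mu_0,\mu_1)$ be admissible. If $K<0$, assume $\int\ell^2d\pi<\infty$. If $N=\infty$, assume $V$ is bounded on $J^+(\operatorname{spt}\mu_0)\cap J^-(\operatorname{spt}\mu_1)$. Then $e$ is $(\int K\ell^2d\pi,\,N)$-convex. If $K\ge0$, it is therefore $(K\ell_q(\mu_0,\mu_1)^2,N)$-convex.*

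**(c)** *Let $K\in\mathbb R$ and $0\neq N\in(-\infty,\infty]$. Suppose $\mathrm{Ric}_N(v,v)<K$ for some unit timelike $v\in T_xM$. Then there is an admissible pair, compactly supported in any given neighbourhood of $x$, such that $\ell>0$ on $\operatorname{spt}\mu_0\times\operatorname{spt}\mu_1$, $e\in C^2([0,1])$, and*
$$e''(0)-\frac{e'(0)^2}{N}<\min\Big\{K\ell_q(\mu_0,\mu_1)^2,\ \int K\ell^2d\pi\Big\}.$$

For compact supports, (A2) and the two extra assumptions in (b) are automatic.

McCann's *$q$-separated* pairs have compact supports and come with a coupling $\pi$ and lower semicontinuous functions satisfying $u\oplus v\ge\ell^q/q$, with equality on $\operatorname{spt}\pi\subset\{\ell>0\}$. Integrating shows that $\pi$ is optimal. So such pairs are admissible when they are absolutely continuous. The pairs in [1, Corollary 7.5], where $V$ is assumed bounded, are admissible by definition.

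Thus (b) contains Corollaries 6.6 and 7.5 of [1] and the variant for $K<0$ stated there, while (c) contains Theorem 8.5. Taking $V=0$ gives the characterization of the strong energy condition in Corollary 1.3. The formulas for $e'$ and $e''$ in Theorem 6.4 are recovered in Section 6.

### Earlier proofs

McCann's proof [1] adapts the Riemannian arguments of [11, 12]. Mondino and Suhr [2] independently characterized both lower and upper Ricci bounds, without global hyperbolicity. They test only transports generated by smooth potentials, so the regularity problem in (b) does not arise there.

The simplest proof I know that treats nonsmooth transports is McCann's, with the simplification of Braun and Ohta [3]. They extend the theorem to Finsler spacetimes and shorten the proof that $\mu_t\ll m$. They retain $q$-separation, potentials, semiconvexity of $\ell$ and the analysis of the cut locus. Recent extensions treat Orlicz-type costs [4] and intermediate Ricci curvatures [5].

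Uniqueness *among chronological* optimal couplings is [1, Theorem 7.1]. McCann notes before Corollary 7.5 that he obtains only weak convexity there because other optimal couplings might exist. Metsch [6], building on Kell and Suhr [7], excludes them for compact disjoint supports, assuming that $\operatorname{spt}\mu_0$ is connected and that some coupling is supported in $\{\ell>0\}$.

### What is new

The main contribution is the proof, which makes the following replacements.

| Ingredient of [1] | Replacement |
|---|---|
| Semiconvexity of $\ell$, cut locus, duality, Alexandrov's theorem, propagation of $q$-separation, the Monge–Mather appendix | One first-variation estimate (Lemma 2), used in Lemmas 3 and 4 |
| Decomposition into $q$-separated pieces and limits of their entropies | The scalar bound (9) |
| Hessian asymptotics of $\ell$ and construction of $\ell^q$-convex functions | An explicit map in Gaussian coordinates |

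The uniqueness in (a) for all admissible pairs also appears to be new, and with it the passage from weak to strong convexity. No result of [1] is used. I do not reprove its auxiliary theory, such as duality or Theorem 7.4, which the main theorem no longer needs.

Several ideas have known sources:

- Lemma 1 is the perturbation argument of Gangbo and McCann [13].
- The use of density points in Lemma 3 follows Champion and De Pascale [14]. Related arguments with potentials exclude null pairs in [6, 7].
- Lemma 4(i) is a form of Mather's crossing lemma [15]. For its use at intermediate times see [16] and [17, Chapter 8], and for Lorentzian regularity results see [1, 8, 9].
- Lemma 4(ii) adapts the fact that cyclically monotone linear maps are symmetric [18, §24].
- The Jacobi computation is classical, and the choice of a scalar matrix $B$ in Section 7 follows [1, 12].
- Monotone transport along the gradient lines of a distance function appears in [10].

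## 2. Preliminaries

We use these textbook facts about globally hyperbolic spacetimes [19, 20].

- **(F1)** The set $\{\ell>0\}$ is open and $\{\ell\ge0\}$ is closed. On the latter, $\ell$ is finite and continuous. Moreover $\ell(x,y)\ge\ell(x,z)+\ell(z,y)$.
- **(F2)** If $\ell(x,y)>0$, some timelike geodesic from $x$ to $y$ has length $\ell(x,y)$. Any piecewise smooth timelike curve from $x$ to $y$ of that length is a reparametrized geodesic.
- **(F3)** Each neighbourhood $U$ of a point contains a neighbourhood $U'$ such that causal curves with endpoints in $U'$ stay in $U$. If $Z,Z'$ are compact, so is $J^+(Z)\cap J^-(Z')$. No future- or past-inextendible causal curve stays in a compact set.

From measure theory we use Prokhorov's theorem, the gluing lemma, Rademacher's theorem, the area formula and Lebesgue's density theorem [17, 21]. Gluing and the reverse Minkowski inequality carry the reverse triangle inequality from $\ell$ to $\ell_q$ [22].

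In a chart, $|\cdot|$ denotes the Euclidean norm. If $x$ is a density point of $Z\subset\mathbb R^n$, then for each $w\in\mathbb R^n$,
$$\operatorname{dist}(x+\varepsilon w,Z)=o(\varepsilon)\qquad(\varepsilon\downarrow0).\tag{1}$$
Otherwise $Z$ would miss a sequence of balls whose radii are comparable to their distances from $x$.

### The action

Timelike curves are taken to be future-directed and piecewise smooth. Put $c=\ell^q/q$, and $L(v)=|v|_g^q/q$ for future timelike $v$. The *action* of a timelike curve $\sigma$ is $\int L(\dot\sigma)$. By Jensen's inequality,
$$\int_0^1L(\dot\sigma)\,dt\le c(\sigma_0,\sigma_1).\tag{2}$$

Let $G$ be the set of affinely parametrized timelike geodesics $\gamma:[0,1]\to M$ with $|\dot\gamma|_g=\ell(\gamma_0,\gamma_1)$. Along such a geodesic, $L(\dot\gamma)\equiv c(\gamma_0,\gamma_1)$. Identifying $\gamma$ with $\dot\gamma_0$ makes $G$ a closed subset of an open subset of $TM$.

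The *momentum* of $v$ is
$$p(v)=\frac{\partial L}{\partial v}=|v|_g^{q-2}g(v,\cdot).$$
Since $q\ne1$, the map $v\mapsto p(v)$ is a diffeomorphism onto an open set of covectors. Timelike geodesics satisfy the Euler–Lagrange equation $\dot p=\partial L/\partial x$, because $L$ is a function of $g(v,v)$, which is constant along them.

### The Jacobi computation

Let $A(t)$ be an invertible matrix of Jacobi fields along a timelike geodesic $\gamma$, written in a parallel orthonormal frame. Thus $A''+RA=0$, where $R=R(\cdot,\dot\gamma)\dot\gamma$. Put
$$B=A'A^{-1},\qquad h(t)=V(\gamma_t)-\log|\det A(t)|+\text{const}.$$
Since $B'=-B^2-R$,
$$h'=dV(\dot\gamma)-\operatorname{tr}B,\qquad h''=\operatorname{tr}(B^2)+(\mathrm{Ric}+\nabla^2V)(\dot\gamma,\dot\gamma).\tag{3}$$
Completing a square gives
$$h''-\frac{(h')^2}N=\mathrm{Ric}_N(\dot\gamma,\dot\gamma)+\Big[\operatorname{tr}(B^2)-\frac{(\operatorname{tr}B)^2}n\Big]+n\Big(1-\frac nN\Big)\Big(\frac{\operatorname{tr}B}n+\frac{dV(\dot\gamma)}{N-n}\Big)^2.\tag{4}$$

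### Two elementary lemmas

Until the end of Section 6, fix an admissible pair. Let $S$ be the closure of the union of the supports of *all* its optimal couplings, and let
$$\Gamma=\{\gamma\in G:(\gamma_0,\gamma_1)\in S\}.$$
For $\Lambda\subset G$ write $\Lambda_t=\{\gamma_t:\gamma\in\Lambda\}$. The space $\Gamma$ is locally compact and second countable. Fix compact sets $\Lambda^1,\Lambda^2,\ldots\subset\Gamma$ whose interiors form a base of $\Gamma$, with each $\Lambda^j_{1/2}$ contained in a chart.

**Lemma 1 (monotonicity).** *If $(x_i,y_i)\in S$ and $\ell(x_i,y_{i+1})>0$ for all $i\in\mathbb Z/k$, then $\sum c(x_i,y_{i+1})\le\sum c(x_i,y_i)$.*

*Proof.* Suppose not. By (F1), the opposite strict inequality and the conditions $\ell(x_i,y_{i+1})>0$ persist as each $(x_i,y_i)$ ranges over a small neighbourhood $W_i$ in $S$. Each $W_i$ has positive mass for some optimal coupling. The average $\pi$ of these couplings is optimal and charges every $W_i$.

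Let $\pi_i=\pi|_{W_i}/\pi(W_i)$, with marginals $\alpha_i,\beta_i$. For small $\varepsilon>0$, the measure $\pi+\varepsilon\sum(\alpha_i\otimes\beta_{i+1}-\pi_i)$ is a causal coupling. Since $\int c\,d\pi<\infty$ by (A2), it gives $c$ a strictly larger integral than $\pi$ does. This is a contradiction. ∎

**Lemma 2 (bending).** *Let $t\in[0,1]$, and let $\Lambda\subset G$ be compact with $\Lambda_t$ in a chart. There are $\delta,C>0$ such that the following hold whenever $\gamma\in\Lambda$, $x=\gamma_t$, $p=p(\dot\gamma_t)$ and $|z-x|\le\delta$.*

*(i) If $t>0$, some timelike curve on $[0,t]$ from $\gamma_0$ to $z$ has action at least*
$$t\,c(\gamma_0,\gamma_1)+p\cdot(z-x)-C|z-x|^2.$$
*(ii) If $t<1$, some timelike curve on $[t,1]$ from $z$ to $\gamma_1$ has action at least*
$$(1-t)\,c(\gamma_0,\gamma_1)-p\cdot(z-x)-C|z-x|^2.$$

*Proof.* For (i), choose $0<r<t$ so that all the arcs $\gamma([t-r,t])$ lie in the chart. On this interval replace $\gamma_s$ by $\gamma_s+Y_s$, where $Y_s=(1-|s-t|/r)(z-x)$. For small $\delta$, all the resulting tangent vectors lie in a fixed compact set of future timelike vectors, near which $L$ is smooth. By Taylor's formula and the Euler–Lagrange equation, the action changes by
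$$\int_{t-r}^t\Big(\frac{\partial L}{\partial x}\cdot Y+\frac{\partial L}{\partial v}\cdot\dot Y\Big)ds+O(|z-x|^2)=p\cdot(z-x)+O(|z-x|^2),$$
uniformly in $\gamma$. For (ii), argue in the same way on $[t,t+r]$. ∎

## 3. The endpoints, and uniqueness

By (A1) and (F2), $\mu_0(\Gamma_0)=1$. Let $D_0$ be the Borel set of those $x\in\Gamma_0$ that are density points of every $\Lambda^j_0$ containing them. Since $\mu_0\ll m$, we have $\mu_0(D_0)=1$. Define $D_1\subset\Gamma_1$ likewise, so that $\mu_1(D_1)=1$.

**Lemma 3.** *For $x\in D_0$, exactly one $\gamma^x\in\Gamma$ starts at $x$, and $\gamma^x_1$ is the only $y$ with $(x,y)\in S$. The time-reversed statement holds on $D_1$.*

*Proof.* Let $\gamma\in\Gamma$ start at $x$, let $(x,y)\in S$, and fix $w\in\mathbb R^n$ in a chart at $x$. Apply (1) to the sets $\Lambda^j_0$ as $\Lambda^j$ shrinks to $\gamma$. This gives $\gamma^k\to\gamma$ in $\Gamma$ and $\varepsilon_k\downarrow0$ with
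$$x_k:=\gamma^k_0=x+\varepsilon_kw+o(\varepsilon_k).$$
For large $k$ we have $\ell(x,\gamma^k_1)>0$. If also $\ell(x_k,y)>0$, then Lemma 1, followed by Lemma 2(ii) and (2), gives
$$c(x_k,y)-c(x,y)\le c(x_k,\gamma_1^k)-c(x,\gamma_1^k)\le-\varepsilon_k\,p(\dot\gamma_0)\cdot w+o(\varepsilon_k).\tag{5}$$

Suppose $\ell(x,y)=0$, and take $w$ past-directed timelike. For large $k$ the coordinate segment from $x_k$ to $x$ is timelike, and $\ell(x_k,y)\ge\ell(x_k,x)\ge\varepsilon_k|w|_g/2$. So (5) applies, and its left side is at least a positive multiple of $\varepsilon_k^q$. This is impossible because $q<1$.

Hence $\ell(x,y)>0$, and (5) applies for every $w$. Let $\sigma\in G$ be any geodesic from $x$ to $y$; one exists by (F2). Bending $\sigma$ gives
$$c(x_k,y)-c(x,y)\ge-\varepsilon_k\,p(\dot\sigma_0)\cdot w+o(\varepsilon_k).$$
Comparing with (5) yields $(p(\dot\sigma_0)-p(\dot\gamma_0))\cdot w\ge0$ for all $w$. The momenta therefore agree, so $\sigma=\gamma$. ∎

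The map $x\mapsto\gamma^x$ is Borel, since the preimage of a compact set $\Lambda\subset\Gamma$ is $D_0\cap\Lambda_0$. Let $\eta$ be the image of $\mu_0$ under this map. Every optimal coupling is concentrated on $S$, so by Lemma 3 it is the law $\pi$ of $(\gamma_0,\gamma_1)$ under $\eta$. Thus the optimal coupling is unique and is induced by a map.

Let $\mu_t$ be the law of $\gamma_t$ under $\eta$. The coupling $(\gamma_s,\gamma_t)$ shows that $\ell_q(\mu_s,\mu_t)\ge(t-s)\ell_q(\mu_0,\mu_1)$ for $s\le t$. The reverse triangle inequality forces equality, so $(\mu_t)$ is a $q$-geodesic.

Now let $(\nu_t)$ be any $q$-geodesic with the same endpoints, and fix $0<t<1$. On the closed set $\Delta$ of triples with $\ell(x,z),\ell(z,y)\ge0$, concavity of $r\mapsto r^q$ and (F1) give
$$\Phi(x,z,y):=t^{1-q}\ell(x,z)^q+(1-t)^{1-q}\ell(z,y)^q\le\ell(x,y)^q.$$
If equality holds and $\ell(x,y)>0$, then $\ell(x,z)=t\ell(x,y)$ and $\ell(z,y)=(1-t)\ell(x,y)$. By (F2), $z=\sigma_t$ for some $\sigma\in G$ from $x$ to $y$.

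Gluing almost optimal couplings gives measures $\omega_k$ on $\Delta$ with marginals $\mu_0,\nu_t,\mu_1$ and $\int\Phi\,d\omega_k\to\ell_q(\mu_0,\mu_1)^q$. A subsequence converges weakly to some $\omega$. The function $\Phi$ is continuous, and it is uniformly integrable by (A2). Hence $\int\Phi\,d\omega=\ell_q(\mu_0,\mu_1)^q$.

It follows that the $(x,y)$-marginal of $\omega$ is optimal and that $\Phi=\ell(x,y)^q$ almost everywhere. Lemma 3 now gives $z=\gamma^x_t$ almost everywhere, so $\nu_t=\mu_t$. This proves (a), except for $\mu_t\ll m$.

## 4. Interior times

The next lemma replaces the regularity theory of potentials. It says that at interior times the momentum field is Lipschitz and curl-free.

**Lemma 4.** *Let $0<t<1$, and let $\Lambda\subset\Gamma$ be compact with $\Lambda_t$ in a chart.*

*(i) There is a Lipschitz map $P:\mathbb R^n\to\mathbb R^n$ with $p(\dot\gamma_t)=P(\gamma_t)$ for all $\gamma\in\Lambda$.*

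*(ii) If $P$ is differentiable at a density point $x$ of $\Lambda_t$, then $DP(x)$ is symmetric.*

*Proof.* Take $\gamma^i\in\Lambda$, $i\in\mathbb Z/k$, with positions $x_i$ and momenta $p_i$ at time $t$. Take points $z_i$ such that both $z_i$ and $z_{i-1}$ are within $\delta$ of $x_i$.

Cut $\gamma^i$ at time $t$. By Lemma 2, bend its past to end at $z_i$ and its future to start at $z_{i-1}$. The pieces reconnect into timelike curves from $\gamma^i_0$ through $z_i$ to $\gamma^{i+1}_1$. By (2) and Lemma 1, their total action is at most $\sum c(\gamma^i_0,\gamma^i_1)$. Therefore
$$\boxed{\ \sum_ip_i\cdot(z_i-z_{i-1})\le C\sum_i\big(|z_i-x_i|^2+|z_{i-1}-x_i|^2\big).\ }\tag{6}$$

(i) Take $k=2$, and suppose $|x_1-x_2|<r\le\delta/2$. Choose $z_1=x_1+w$ and $z_2=x_1$, where $|w|=r$. Then (6) gives $(p_1-p_2)\cdot w\le6Cr^2$. Maximizing over $w$ and letting $r\downarrow|x_1-x_2|$ yields
$$|p_1-p_2|\le6C|x_1-x_2|.$$
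For $|x_1-x_2|\ge\delta/2$, a Lipschitz bound holds because the momenta are bounded. So $P$ is well defined and Lipschitz on $\Lambda_t$. Extend it componentwise to $\mathbb R^n$.

(ii) Put $Q=DP(x)$. Given vectors $w_i$, use (1) to choose $x_i=x+\varepsilon w_i+o(\varepsilon)$ in $\Lambda_t$, and take $z_i=x_i$. Since $\sum(x_i-x_{i-1})=0$, we may replace $p_i$ in (6) by $p_i-P(x)=\varepsilon Qw_i+o(\varepsilon)$. Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ gives
$$\sum_i Qw_i\cdot(w_i-w_{i-1})\le C\sum_i|w_i-w_{i-1}|^2,$$
with $C$ independent of $k$.

Let the $w_i$ be the values of $w(\theta)=u\cos\theta+v\sin\theta$ at $k$ equally spaced angles. As $k\to\infty$, the right side tends to $0$. The left side tends to $\oint Qw\cdot dw$, which is a positive multiple of $Qu\cdot v-Qv\cdot u$. This difference is thus nonpositive for all $u,v$. Exchanging $u$ and $v$ shows that it vanishes. ∎

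## 5. The density along a geodesic

**Proposition 5.** *Each $\mu_t$ has a density $\rho_t$ with respect to $m$. The densities can be chosen so that, for $\eta$-almost every $\gamma$, the function $h_\gamma(t)=\log\rho_t(\gamma_t)$ lies in $C^2([0,1])$ and satisfies (3) and (4), with $\operatorname{tr}(B^2)\ge(\operatorname{tr}B)^2/n$.*

*Proof.* **Step 1: transport from the midpoint.** By Lemma 4(i), applied to two-element sets, distinct geodesics in $\Gamma$ occupy distinct points at each time $t\in(0,1)$. So on $\Gamma_{1/2}$ we may define
$$X(\gamma_{1/2})=\dot\gamma_{1/2},\qquad F_t(x)=\exp_x\big((t-\tfrac12)X(x)\big).$$
Then $F_t(\gamma_{1/2})=\gamma_t$, and $(F_t)_\#\mu_{1/2}=\mu_t$.

Near each $\Lambda^j_{1/2}$, the equation $p(X)=P$, with $P$ from Lemma 4, gives a locally Lipschitz extension of $X|_{\Lambda^j_{1/2}}$. It gives one of each $F_t|_{\Lambda^j_{1/2}}$ as well. Derivatives at $x$ will refer to the extension with the least index $j=j(x)$ such that $x\in\Lambda^j_{1/2}$.

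In particular, $F_0$ maps null sets to null sets. Since $\mu_{1/2}(Z)\le\mu_0(F_0(Z))$, it follows that $\mu_{1/2}=\rho m$ for some $\rho$. Hence there is a Borel set $D\subset\Gamma_{1/2}$ of full $\mu_{1/2}$-measure whose points $x$ have these properties:

- $0<\rho(x)<\infty$, $F_0(x)\in D_0$ and $F_1(x)\in D_1$;
- $x$ is a density point of $\Lambda^{j(x)}_{1/2}$, and $X$ is differentiable at $x$;
- $dF_0(x)$ and $dF_1(x)$ are invertible.

For the last property, the area formula shows that the set where $dF_i$ is singular has a null image, and $\mu_i\ll m$ for $i=0,1$. Every $F_t$ is injective on $D$; at $t=0,1$ this is Lemma 3.

Fix $x\in D$, and let $\gamma\in\Gamma$ have midpoint $x$. By the chain rule, $A(t)=dF_t(x)$ is the matrix of Jacobi fields along $\gamma$ with $A(\frac12)=I$ and $A'(\frac12)=\nabla X(x)$. It is smooth in $t$ and Borel in $x$.

**Step 2: $A(t)$ is invertible for $0<t<1$.** Apply Lemma 4(i) at time $t$ to a small compact neighbourhood of $\gamma$ in $\Gamma$. For $\sigma$ in this neighbourhood, $\dot\sigma_t$ is a Lipschitz function of $\sigma_t$. By smoothness of the geodesic flow, so is $\sigma_{1/2}$. Thus, in charts,
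$$|x'-x|\le C_t|F_t(x')-F_t(x)|\qquad\text{for }x'\in\Lambda^{j(x)}_{1/2}\text{ near }x.$$
By (1) we may take $x'=x+\varepsilon w+o(\varepsilon)$, and we obtain $|w|\le C_t|dF_t(x)w|$.

**Step 3: $B$ has real eigenvalues.** Let $T=\dot\gamma/|\dot\gamma|_g$, and define along $\gamma$
$$\langle u,w\rangle=(2-q)\,g(u,T)g(w,T)-g(u,w).$$
This form is parallel. It is positive definite, since $T$ is orthogonal to $T^\perp$ for it, $\langle T,T\rangle=1-q$, and it equals $-g$ on $T^\perp$.

Differentiating the one-form $P=|X|_g^{q-2}g(X,\cdot)$ at $x$ gives
$$(\nabla_uP)(w)=-|X|_g^{q-2}\langle\nabla_uX,w\rangle.$$
The left side is symmetric in $u,w$, by Lemma 4(ii) and because $\nabla$ is torsion-free. So $B(\frac12)=\nabla X(x)$ is self-adjoint for $\langle\cdot,\cdot\rangle$.

The operator $R$ is also self-adjoint, since $g(Ru,T)=0$ gives $\langle Ru,w\rangle=-g(Ru,w)$. Hence $\langle A'u,Aw\rangle-\langle Au,A'w\rangle$ is constant in $t$, and it vanishes at $t=\frac12$. Therefore $B(t)$ is self-adjoint for all $t$. The Cauchy–Schwarz inequality for its eigenvalues gives $\operatorname{tr}(B^2)\ge(\operatorname{tr}B)^2/n$.

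**Step 4: change of variables.** On $D$, the map $F_t$ is injective, is Lipschitz on each of countably many Borel pieces, and has invertible derivative. By the area formula, $\mu_t$ has the density that vanishes off $F_t(D)$ and satisfies
$$\rho_t(F_t(x))=\frac{\rho(x)\,e^{V(F_t(x))-V(x)}}{|\det A(t)|}\qquad(x\in D).$$
So $h_\gamma(t)=V(\gamma_t)-\log|\det A(t)|+\text{const}$, and (3) and (4) apply. ∎

This completes the proof of (a).

## 6. Convexity: proof of (b)

Put $\kappa(\gamma)=\max\{-K,0\}\,\ell(\gamma_0,\gamma_1)^2$. Until the last step we use only that, for $\eta$-almost every $\gamma$,
$$\mathrm{Ric}_N(\dot\gamma_t,\dot\gamma_t)\ge-\kappa(\gamma)\ \text{ for all }t,\qquad\text{where }0\le\kappa\in L^1(\eta).\tag{7}$$
By Proposition 5, $e(t)=\int h_\gamma(t)\,d\eta$. Since $N\ge n$, (4) gives
$$h''\ge\frac{(h')^2}N+\mathrm{Ric}_N(\dot\gamma,\dot\gamma)\ge\frac{(h')^2}N-\kappa.\tag{8}$$
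It remains to justify integrating (8) against $\eta$.

**A scalar bound.** Suppose $y'\ge\alpha(y^2-r^2)$ on $[0,1]$, with $\alpha>0$ and $r\ge0$. Then
$$-r-\frac1{\alpha t}\le y(t)\le r+\frac1{\alpha(1-t)}\qquad(0<t<1).$$
Indeed, $u=y-r$ satisfies $u'\ge\alpha u^2$ wherever it is positive. If $u(t)>0$, then $u$ stays positive on $[t,1]$ with $(1/u)'\le-\alpha$, so $1/u(t)\ge\alpha(1-t)$. For the lower bound, apply this to $-y(1-t)$.

If $N<\infty$, take $y=h'$. If $N=\infty$, take $y=e^{2V(\gamma_t)/n}h'$, a substitution familiar from Bakry–Émery comparison geometry (cf. [23]). With $a=dV(\dot\gamma)$, (3) gives $h''\ge(a-h')^2/n-\kappa$, so
$$y'\ge e^{2V/n}\Big(\frac{a^2+(h')^2}{n}-\kappa\Big)\ge\frac{e^{-2V/n}}n\,y^2-e^{2V/n}\kappa.$$
Here $V$ is uniformly bounded along the geodesics, by assumption. In both cases we obtain
$$-\frac{H(\gamma)}t\le h_\gamma'(t)\le\frac{H(\gamma)}{1-t},\qquad H=C(1+\sqrt\kappa)\in L^2(\eta),\tag{9}$$
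with $C$ independent of $\gamma$.

**Infinite entropies.** Integrating (9) gives
$$h_\gamma(t)\le h_\gamma(s)+\frac{H(\gamma)}{\min\{t,1-t\}}\qquad(0\le s\le1,\ 0<t<1).$$
If $e(s)=-\infty$ for some $s\in[0,1]$, then $e=-\infty$ on $(0,1)$. If $e(t)=+\infty$ for some $t\in(0,1)$, then $e=+\infty$ on $[0,1]$. In both cases $e$ is $(k,N)$-convex for every $k$. We may therefore assume that $e$ is finite on $(0,1)$ and that $e(0),e(1)>-\infty$.

**Finite entropies.** By (9), $h_\gamma(t)-2H(\gamma)t$ increases to $h_\gamma(0)$ as $t$ decreases from $\frac12$ to $0$. Monotone convergence gives $e(t)\to e(0)$. The same argument works at $t=1$, so $e:[0,1]\to(-\infty,\infty]$ is continuous at the endpoints.

By (9) and dominated convergence, $e\in C^1((0,1))$. Since $h''\ge-\kappa$, Tonelli's theorem shows that $e'$ is locally absolutely continuous on $(0,1)$. Thus
$$e'(t)=\int h_\gamma'(t)\,d\eta,\qquad e''(t)=\int h_\gamma''(t)\,d\eta\ge-\int\kappa\,d\eta,\tag{10}$$
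where the second formula holds almost everywhere and distributionally. In particular $e$ is semiconvex.

Finally, (8), the curvature bound and the Cauchy–Schwarz inequality give
$$e''\ge\frac1N\int(h'_\gamma)^2\,d\eta+\int K\ell^2\,d\pi\ge\frac{(e')^2}N+\int K\ell^2\,d\pi.$$
Jensen's inequality gives $\int\ell^2d\pi\ge\ell_q(\mu_0,\mu_1)^2$, which yields the statement for $K\ge0$. ∎

**Remark (the Hessian formula).** For compactly supported admissible pairs, (7) holds with $N=n+1$ and constant $\kappa$, without any curvature hypothesis. Indeed, the geodesics of $\Gamma$ stay in a compact set by (F3). If their velocities were unbounded in an auxiliary Riemannian norm, the normalized velocities would accumulate at a nonzero causal vector whose geodesic stays in that set in one time direction. This contradicts (F3).

So when $e(0)$ and $e(1)$ are finite, $e$ is continuous and semiconvex on $[0,1]$, and (3) and (10) give
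$$e'=\int\big(dV(\dot\gamma)-\operatorname{tr}B\big)\,d\eta,\qquad e''=\int\big(\operatorname{tr}(B^2)+(\mathrm{Ric}+\nabla^2V)(\dot\gamma,\dot\gamma)\big)\,d\eta.$$
The last integrand is bounded below, so its integral is lower semicontinuous in $t$ by Fatou's lemma. The matrix $B$ is unchanged if $A(t)$ is replaced by $A(t)A(0)^{-1}$, so these are the formulas of [1, Theorem 6.4].

## 7. The converse: proof of (c)

We build a smooth optimal transport for which the last two terms of (4) vanish at $x$. We may assume that $v$ is future-directed. Put $\lambda=-dV(v)/(N-n)$.

**Coordinates.** Take normal coordinates $(x^0,\xi)$ at $x$ with $\partial_0=v$. Near $x$, the hypersurface $\Sigma=\{x^0=\lambda|\xi|^2/2\}$ is spacelike. Its future unit normal is $\nu=(1,\lambda\xi)+O(|\xi|^2)$, so $\nabla_w\nu=\lambda w$ for $w\in T_x\Sigma$.

The map $(\tau,\zeta)\mapsto\exp_\zeta(\tau\nu)$, $\zeta\in\Sigma$, gives Gaussian coordinates on an arbitrarily small product neighbourhood $U$ of $x$. In them $g=d\tau^2-g_\tau$ with $g_\tau$ Riemannian, and the $\tau$-lines are unit-speed geodesics. Choose $U'\subset U$ as in (F3). Then
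$$\ell(z,z')\le\tau(z')-\tau(z)\qquad(z,z'\in U').\tag{11}$$

**The map.** Fix $\varepsilon>0$ so small that $1+\varepsilon\lambda>0$ and the point $(\varepsilon,x)$ lies in $U'$. Put
$$f(\tau)=\varepsilon(1+\lambda\tau),\qquad X=f(\tau)\,\partial_\tau,\qquad F_t(\tau,\zeta)=(\tau+tf(\tau),\zeta).$$
Near $x$ we have $F_t(z)=\exp_z(tX(z))$, and $F_t$ is a diffeomorphism onto its image for each $t\in[0,1]$. By construction, $X(x)=\varepsilon v$ and $\nabla X(x)=\varepsilon\lambda I$.

Let $Z$ be a closed coordinate ball around $x$, so small that $Z\cup F_1(Z)\subset U'$ and $\ell>0$ on $Z\times F_1(Z)$. Put $\mu_0=m|_Z/m(Z)$ and $\mu_t=(F_t)_\#\mu_0$. By (11), each curve $t\mapsto F_t(z)$ with $z\in Z$ belongs to $G$, and its length is $f(\tau(z))$.

**Optimality.** Let $u$ be a primitive of $f^{q-1}$ on the interval $\tau(Z)$. For $s\in\tau(Z)$, consider the function
$$r\mapsto\frac1q\big(s+f(s)-r\big)^q+u(r),\qquad r\in\tau(Z).$$
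The quantity $s+f(s)-r$ is positive by (11). The derivative in $r$ is $f(r)^{q-1}-(s+f(s)-r)^{q-1}$. It has the sign of
$$s+f(s)-r-f(r)=(1+\varepsilon\lambda)(s-r).$$
So the function is largest at $r=s$. Together with (11), this gives
$$c(z,F_1(z'))+u(\tau(z))\le c(z',F_1(z'))+u(\tau(z'))\qquad(z,z'\in Z).$$

Every coupling of $\mu_0$ and $\mu_1$ is the law of $(z,F_1(z'))$, where $z$ and $z'$ both have law $\mu_0$. On integrating the last inequality, the terms in $u$ cancel. Hence $\pi=(\mathrm{id},F_1)_\#\mu_0$ is optimal. The pair is therefore admissible, and by Section 3 its only $q$-geodesic is $(\mu_t)$.

**The entropy.** By a smooth change of variables, $e(t)=\int h_z(t)\,d\mu_0(z)$, where
$$h_z(t)=V(F_t(z))-\log|\det dF_t(z)|-V(z)-\log m(Z).$$
The derivatives $h_z'(t)$ and $h_z''(t)$ are continuous in $(z,t)$ and independent of $Z$. In particular $e\in C^2([0,1])$.

At $z=x$ and $t=0$ we have $\dot\gamma=\varepsilon v$ and $B=\varepsilon\lambda I$. By the choice of $\lambda$, the last two terms of (4) vanish. As $Z$ shrinks to $x$, it follows that
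$$e''(0)-\frac{e'(0)^2}N\ \longrightarrow\ h_x''(0)-\frac{h_x'(0)^2}N=\varepsilon^2\,\mathrm{Ric}_N(v,v)<K\varepsilon^2.$$
Meanwhile $\ell_q(\mu_0,\mu_1)^2$ and $\int\ell^2d\pi$ both tend to $\varepsilon^2$. A sufficiently small $Z$ proves (c). ∎

The strict inequality persists for small $t>0$. Since the $q$-geodesic is unique, even weak convexity fails for this pair.
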